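\documentclass{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hy}{\mathbb H}
\newcommand{\A}{\mathbb A}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[The exact range of finiteness for strictly $n$-regular forms]{The exact range of finiteness for positive definite strictly $n$-regular quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u^*(n)$ be the least rank of a positive definite integer-valued quadratic form which primitively represents all such forms of rank $n$. For all $m>n\ge2$, we show that the positive definite strictly $n$-regular forms in $m$ variables fall into finitely many similarity classes if and only if $m\le u^*(n)$. Chan and Marino proved finiteness for $m=n+4$. Their result is optimal precisely when $n\le4$. In general $u^*(n)\ge2n$, and $\log u^*(n)$ has order $n^2\log n$.
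\end{abstract}

\maketitle

\section{Introduction}

The local-global principle for representations of one quadratic form by another holds over $\Q$ but usually fails over $\Z$, and it is a classical problem to measure how rare the forms are for which it survives. In this paper, forms over $\Z$ are positive definite and integer-valued. A form is \emph{$n$-regular} if it represents every $n$-ary form that its genus represents. It is \emph{strictly $n$-regular} if the same is true of primitive representations.

Watson \cite{W53} proved that the $1$-regular ternary forms are finite in number up to similarity. Finiteness was then established for $2$-regular quaternary forms by Earnest \cite{E94}, and for $n$-regular forms of rank $n+3$, $n\ge2$, by Chan--Oh \cite{CO03}. Chan--Earnest--Oh \cite{CEO04} proved it for those $n$-regular forms, $n\geq 2$, which have no proper subform representing the same $n$-ary forms. Strict regularity allows more variables. Earnest--Kim--Meyer \cite{EKM14} obtained finiteness for strictly $1$-regular quaternary forms, and Chan--Marino \cite{CM} for strictly $n$-regular forms of rank $n+4$, $n\ge2$.

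Oh--Yoon \cite{OY1} classified the classically integral senary forms that primitively represent all classically integral binary forms. The existence of such forms shows that $n+4$ is optimal for $n=2$. In the other direction, Oh \cite{Oh07} showed that for $n\ge27$ every primitive $n$-regular form is $n$-universal or even $n$-universal, and that its rank is at least exponential in $n$. So for large $n$ there are no $n$-regular forms of rank $n+4$, and the question of finiteness arises only in much larger rank.

We determine the range of finiteness for every $n\geq 2$. A form is \emph{primitively $n$-universal} if it primitively represents all $n$-ary forms. Let $u^*(n)$ be the least rank of such a form.

\begin{thm}\label{main}
Let $m>n\ge2$. There are only finitely many similarity classes of positive definite strictly $n$-regular quadratic forms in $m$ variables if and only if $m\le u^*(n)$.
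\end{thm}

Put $\kappa(n)=2n,\ 2n+2,\ 2n+2,\ 2n+1$ according as $n\equiv0,1,2,3\pmod4$. Its values for $n=2,\dots,8$ are $6,7,8,12,14,15,16$.

\begin{cor}\label{cor}
For $n=2,3,4$, finiteness holds exactly when $m\le n+4$. For $n\ge5$ it holds for all $m\le\kappa(n)$, and in particular for $m\le n+7$. The largest rank $u^*(n)$ in which it holds satisfies
\[
(\tfrac14+o(1))\,n^2\log n\le\log u^*(n)\le(1+o(1))\,n^2\log n.
\]
\end{cor}

We do not compute $u^*(n)$ for $n\ge5$, and our proof gives no explicit bound for the discriminants.

We use the language of lattices, for which see \cite{K, OM}, with the following normalization. A lattice over $\Z$ or $\Z_p$ carries a quadratic form $q$ with values in that ring. We put $b(x,y)=q(x+y)-q(x)-q(y)$, and $d(K)$ is the determinant of $b$ on $K$. Lattices are nondegenerate unless stated otherwise, and $\Z$-lattices are positive definite. We call $K$ \emph{unimodular} if $d(K)$ is a unit, and \emph{normalized} if its values generate the unit ideal. The symbol $\la a_1,\dots,a_k\ra$ denotes $\sum a_ix_i^2$, and $K(c)$ is $K$ with the form $cq$. Over $\Z_p$, $\Hy$ is the form $xy$ and $\A$ is the anisotropic unimodular binary lattice. We write $K\to N$ if $N$ represents $K$, and $\mu_i$ for the successive minima. A \emph{root} is a vector with $q=1$. Orthogonal sums of root lattices are written as products, as in $D_4A_1^2$. We use the standard facts on root lattices in \cite[Chapter 4]{CS}.

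The proof has three parts. A compactness argument, starting from the bound for $\mu_{n+3}$ in \cite{CO03, CM}, extracts from an infinite family a strictly $n$-regular lattice of smaller rank whose Witt index is at least $n$ at every prime. This lattice is then modified by an extension of the transformations of Watson \cite{W62}, which are used in \cite{CO03, CM}. Finally, for $n\ge5$, a study of roots shows that a lattice which admits no further modification is primitively $n$-universal. The last part borrows the idea of escalation from the proof of the fifteen theorem \cite{Bh}.

\section{Preliminaries}

Let $N$ be a $\Z_p$-lattice and $\overline N=N/pN$. The \emph{radical} of a quadratic space over $\mathbb F_p$ consists of the $x$ with $q(x)=0$ and $b(x,\cdot)=0$. A subspace is \emph{singular} if $q$ vanishes on it. Let $V(N)$ be the quotient of $\overline N$ by its radical, $r(N)$ its dimension, and $a(N)$ the dimension of its maximal singular subspaces. Thus $2a(N)\ge r(N)-2$. The following standard facts will be used freely.

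\begin{enumerate}
\item[(F1)] A space of dimension $k+3$ over $\Q_p$ represents every space $W$ of dimension $k$. A space $V$ of dimension $k+2$ represents $W$ if $-d(V)d(W)$ is not a square. A maximal lattice $N$ represents every lattice whose space is represented by $\Q_pN$. The lattice $N$ is maximal if $\ord_pd(N)\le1$, and also if $p=2$, its rank is odd and $\ord_2d(N)\le2$.

\item[(F2)] A subspace of $\overline N$ on which $b$ is nondegenerate lifts to a unimodular orthogonal summand. Unimodular summands can be cancelled, and isometries between their reductions lift. In particular $N=\Hy^{a(N)}\perp N'$ with $V(N')$ anisotropic. We have $K\to N$ if $K$ is unimodular and $r(N)>\rank K$, and also if $p$ is odd, $\ord_pd(K)=1$ and $r(N)\ge\rank K+2$.
\end{enumerate}

The first three lemmas produce primitive representations over $\Z_p$.

\begin{lem}\label{makeprim}
Let $K\to L$ be $\Z_p$-lattices of ranks $k$ and $m$. If $m\ge2k+4-r(K)$, then $L$ primitively represents $K$.
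\end{lem}

\begin{proof}
Choose a representation $X$ whose image $E$ in $\overline L$ has the largest possible dimension, and suppose that $\dim E<k$. The radical $E_0$ of $E$ has dimension at most $k-1-r(K)$. The orthogonal complement of $X(K)$ in $L$ is primitive of rank $m-k\ge\dim E_0+5$. It therefore has a primitive sublattice of rank $5$ whose reduction meets $E_0$ trivially. Take a primitive isotropic vector $u$ in this sublattice. Then $\overline u\notin E$, as otherwise $\overline u\in E_0$. Let $\lambda$ be a linear form on $K$ which is nonzero on the kernel of $\overline K\to E$. Then $X+\lambda u$ is a representation whose image in $\overline L$ is larger than $E$, a contradiction.
\end{proof}

\begin{lem}\label{split}
Let $L=U\perp N$ be a $\Z_p$-lattice. If $U$ represents all lattices of rank $n$ and $\rank N\ge n$, then $L$ is primitively $n$-universal.
\end{lem}

\begin{proof}
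By compactness, $U$ also represents all degenerate $n$-ary forms. Fix a linear embedding $Z:\Z_p^n\to N$ with primitive image. Given a form $F$, choose $Y:\Z_p^n\to U$ with $q\circ Y=F-q\circ Z$. Then $Y+Z$ represents $F$ primitively.
\end{proof}

The case $a\ge n$ of the next lemma is well known; see for example \cite[Sections 3 and 4]{OY2}.

\begin{lem}\label{hyp}
Let $L=\Hy^a\perp N$ be a $\Z_p$-lattice with $\Q_pL\cong\Q_p\Hy^n\perp W$, and let $F$ be a lattice of rank $n$. Then $L$ primitively represents $F$ in each of the following cases:
\begin{enumerate}
\item[(a)] $a\ge n$ or $2a\ge n+3$;
\item[(b)] $2a\ge n+1$, and $W$ represents two square classes of $\Q_p^\times$ such that every value of $F$ in these classes is a value of $N$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $a\le n$. It suffices to find a primitive, possibly degenerate, sublattice $F_0\subseteq F$ of rank $n-a$ which is primitively represented by $N$. Indeed, extend that representation to a linear map $X:F\to N$, and let $\ell_1,\dots,\ell_a$ be coordinates on $F/F_0$. The form $q_F-q\circ X$ vanishes on $F_0$, so it equals $\sum\ell_i\ell_i'$ for suitable linear forms $\ell_i'$. Then $(\ell_1,\ell_1',\dots,\ell_a,\ell_a',X)$ is a primitive representation.

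In case (a), both $\Q_pF$ and $\Q_pN$ have Witt index at least $n-a$, and we take $F_0$ totally isotropic.

In case (b), we may assume $j=n-a-1\ge0$. Then $\Q_pF$ is the sum of $j$ hyperbolic planes and a space of dimension at least $3$, which misses at most one square class. So we can take $F_0\cong\la t,0,\dots,0\ra$ with $t$ in one of the two given classes. Choose $x\in N$ with $q(x)=t$. By Witt's theorem, the orthogonal complement of $x$ in $\Q_pN$ has Witt index at least $j+1$. Let $u_0,\dots,u_j$ be a basis of a primitive totally isotropic sublattice of $N$ orthogonal to $x$. One of $x$ and $x+u_0$ is independent of $u_1,\dots,u_j$ modulo $p$, and together with them it spans a primitive copy of $F_0$.
\end{proof}

\begin{lem}\label{fail}
Let $N$ be a $\Z_p$-lattice with $r(N)\ge3$, and let $K$ be a sublattice of rank $6$.
\begin{enumerate}
\item[(a)] If $p=3$ and $A_2\not\to N$, then $3^5\mid d(K)$.
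\item[(b)] If $p=2$ and $A_1^2\not\to N$, then $2^8\mid d(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $N=\la1\ra\perp C$. As $C$ does not represent $3$, we have $C=\la1,1\ra\perp C'(3)$, where $C'$ does not represent $1$. Hence $r(C')\le1$, and the product of the first six elementary divisors of $b$ is divisible by $3\cdot9\cdot9$.

(b) Write $N=\Hy\perp C$. Since $\la1,-1\ra\to\Hy$, the lattice $C$ represents no number $1+y^2$. So it has no value in $1+4\Z_2$ or in $2+8\Z_2$, and in particular no unimodular summand. Therefore $C=\la\epsilon\ra\perp C'$ with $\epsilon\equiv3\pmod4$, and every value of $C'$ is $0$ or $3$ modulo $4$.

Suppose $q(C')\subseteq4\Z_2$. Choose a basis of $K$ whose last three vectors lie in $C'$. The diagonal blocks of its Gram matrix are $G_1$ and $4G_2$, with $G_1,G_2$ even symmetric of order $3$, and $d(K)\equiv4^3\det G_1\det G_2\pmod{4^4}$. An even symmetric matrix of odd order has even determinant, so $2^8\mid d(K)$.

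Otherwise $C=\la\epsilon,\epsilon'\ra\perp C''$ with $\epsilon'\equiv\epsilon\pmod8$, so that $\la\epsilon,\epsilon'\ra\cong\la-1,-1\ra$. No value of $C''$ has the form $1+x^2+y^2+z^2$, whence $q(C'')\subseteq8\Z_2$. The product of the first six elementary divisors is then divisible by $2\cdot2\cdot8\cdot8$.
\end{proof}

\begin{lem}\label{kappa}
A positive definite space over $\Q$ whose Witt index is at least $n$ at every prime has dimension $k\ge\kappa(n)$.
\end{lem}

\begin{proof}
Clearly $k\ge2n$. By Hilbert reciprocity, a rational space which is hyperbolic at every prime has signature divisible by $8$. If $k=2n$, this gives $8\mid k$. If $k=2n+1$, adding a line of suitable discriminant makes the space hyperbolic at every prime, so $k\equiv\pm1\pmod8$.
\end{proof}

\section{Watson Transformations}

An \emph{$n$-pair} $(M,L)$ consists of a $\Z$-lattice $L$ and a primitive sublattice $M\ne L$ such that
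\begin{enumerate}
\item[(P1)] $\Q_pM$ has Witt index at least $n$ for every prime $p$;
\item[(P2)] $M$ primitively represents every lattice of rank $n$ that is primitively represented by $\gen(L)$.
\end{enumerate}
Recall that $\gen(L)$ represents a lattice (primitively) if and only if every $L_p$ does so. A primitive sublattice of smaller rank in a member of $\gen(L)$ can be enlarged to one of rank $n$. So an $n$-pair is a $k$-pair for all $k\le n$.

Call a lattice \emph{$p$-divisible} if all its values are divisible by $p$. The maximal $p$-divisible sublattices of $M$ contain $pM$, and they correspond to the maximal singular subspaces of $V(M_p)$. If $V(M_p)$ is anisotropic, there is only one. It is Watson's sublattice, which inherits strict regularity by \cite[Proposition 3.4]{CM}. We show that uniqueness can be replaced by transitivity.

\begin{prop}\label{move}
Let $(M,L)$ be an $n$-pair such that $O(M)$ is transitive on the maximal singular subspaces of $V(M_p)$. Let $M_1\subseteq L_1$ be maximal $p$-divisible sublattices of $M$ and $L$, respectively. Then $(M_1(1/p),L_1(1/p))$ is an $n$-pair.
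\end{prop}

\begin{proof}
By maximality $L_1\cap M=M_1$, so $M_1$ is primitive in $L_1$. Only (P2) needs proof. Write $L_p=\Hy^a\perp N$, with $V(N)$ anisotropic and with hyperbolic pairs $e_i,f_i$ chosen so that
\[
(L_1)_p=H\perp N_1,\qquad H=\sum_i(\Z_pe_i+\Z_p\,pf_i),\qquad N_1=\{x\in N:p\mid q(x)\}.
\]
Note that $b(N,N_1)\subseteq p\Z_p$. Give $\Omega=(L_1)_p/p(L_1)_p$ the form $q/p$. The image $\overline H$ of $H$ in $\Omega$ is hyperbolic, and the image $Z$ of $pN$ lies in the radical of $\Omega$.

Let $K$ be a lattice of rank $n$ primitively represented by $\gen(L_1)$, and regard $K_p$ as a primitive sublattice of $(L_1)_p$. Let $S$ be the intersection of $\overline H\oplus Z$ with the radical of $\overline K_p\subseteq\Omega$. The projection of $S$ to $\overline H$ is singular. By Witt's theorem and (F2), after moving $K_p$ by an isometry of $H$ we may assume that this projection lies in the span of the $e_i$.

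We claim that $K_p$ is now a maximal $p$-divisible sublattice of $G_p=\Q_pK_p\cap L_p$. Suppose that $y\in G_p$ and that $K_p+\Z_py$ is $p$-divisible. Write $y=\sum(\alpha_ie_i+\beta_if_i)+z$ with $z\in N$. The vector $py$ lies in $K_p$, and its image in $\Omega$ lies in $S$. Hence $p\mid\beta_i$ for all $i$. Then $q(z)\equiv q(y)\equiv0\pmod p$, so $y\in(L_1)_p$ and therefore $y\in K_p$. This proves the claim.

Let $G\supseteq K$ be the lattice with this localization at $p$ and with $G_\ell=K_\ell$ for $\ell\ne p$. It is primitively represented by $\gen(L)$, so we may regard it as a primitive sublattice of $M$. Then $K$ lies in a maximal $p$-divisible sublattice of $M$, and by transitivity we may assume that $K\subseteq M_1$. The claim gives $M_1\cap\Q K=M_1\cap G=K$. Thus $K$ is primitive in $M_1$.
\end{proof}

For $n\ge5$, call an $n$-pair \emph{terminal} if there is no prime $p$ with $a(M_p)\le4$ at which the hypothesis of Proposition \ref{move} holds.

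\begin{cor}\label{terminal}
If $n\ge5$ and $(M,L)$ is an $n$-pair, then there is a terminal $n$-pair with the same ranks.
\end{cor}

\begin{proof}
Apply Proposition \ref{move} at primes with $a(M_p)\le4$ for as long as possible. By (P1) there are only finitely many such primes. A step at $p$ scales the other localizations by units. It replaces $M_p=\Hy^a\perp N$, where $a=a(M_p)$, by $\Hy^a\perp N_1(1/p)$, where $N_1=\{x\in N:p\mid q(x)\}$. So no $a(M_\ell)$ decreases.

If the process were infinite, there would be infinitely many steps at one prime $p$ with the same $a\le4$. For the corresponding $N$, the set $\{x\in N:p^k\mid q(x)\}$ would be a group for every $k$. But $N$ is isotropic by (P1), so it has two isotropic vectors whose sum is not isotropic. This is a contradiction.
\end{proof}

\section{The sublattice of bounded minima}

Oh and Yoon \cite[Section 2]{OY2} showed that primitive representation over $\Z_p$ is an open condition, and deduced that a primitively $n$-universal lattice has Witt index at least $n$. We obtain the same bound on the Witt index from an infinite family of strictly $n$-regular lattices.

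\begin{prop}\label{limit}
Let $m>n\ge2$. If there are infinitely many similarity classes of strictly $n$-regular lattices of rank $m$, then there is an $n$-pair $(M,L)$ with $\rank L=m$.
\end{prop}

\begin{proof}
A strictly $n$-regular lattice is $k$-regular for all $k\le n$ \cite[Lemma 2.1]{CM}. So the finiteness theorems of \cite{W53, E94, CO03} quoted in the introduction give $m\ge n+4$. By \cite[Proposition 4.1]{CM}, the minimum $\mu_{n+3}$ is bounded on the normalized $n$-regular lattices of rank $m$.

Take pairwise nonisometric normalized strictly $n$-regular lattices $L_1,L_2,\dots$ of rank $m$. Their discriminants are unbounded. After passing to a subsequence, there is a $k$ with $n+3\le k<m$ such that $\mu_k(L_i)$ is bounded and $\mu_{k+1}(L_i)\to\infty$. The primitive sublattices of rank $k$ containing vectors that realize the first $k$ minima have bounded discriminant. So we may assume that they are all the same lattice $M$. For a fixed lattice $K$ and large $i$, every representation of $K$ by $L_i$ has image in $M$. Hence:
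\begin{enumerate}
\item[$(*)$] A lattice of rank $n$ which is primitively represented by $\gen(L_i)$ for all large $i$ is primitively represented by $M$.
\end{enumerate}
In particular, $M$ is strictly $n$-regular.

Extend a fixed basis of $M$ to a basis of each $L_i$. We may assume that the coefficients of the resulting forms converge in $\Z_p$ for every $p$. Fix $p$, and let $L_\infty\supset M_p$ be the limit lattice, which may be degenerate. For a $\Z_p$-lattice $N$, let $P(N)$ be the set of $n$-ary forms, degenerate or not, which $N$ represents primitively. This set is compact. We claim that
\begin{equation}\label{incl}
P(L_\infty)\subseteq P(M_p).
\end{equation}
The nondegenerate forms are dense in $P(L_\infty)$, so it suffices to consider a nondegenerate $F\in P(L_\infty)$. Forms close to $F$ are equivalent to $F$, so $F\in P((L_i)_p)$ for large $i$. As $k\ge n+3$, the space of $F$ embeds in $\Q_pM$. By approximation it is isometric to $W_p$ for some subspace $W\subseteq\Q M$. Let $K$ be a lattice on $W$ with $K_p\cong F$ and $K_\ell=(W\cap M)_\ell$ for $\ell\ne p$. Then $(*)$ applies to $K$, and \eqref{incl} follows.

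Next write $\Q_pM=\Q_p\Hy^w\perp T$ with $T$ anisotropic, and $\Q_pL_\infty=\Q_pM\perp\la c,\dots\ra$, where $c$ may be $0$. Suppose that $w<n$. Let $t$ be the value of a nonzero vector of $T\perp\la c\ra$. Then $\Q_pL_\infty$ has a subspace $\la t,0,\dots,0\ra$ of dimension $w+1\le n$, and by \eqref{incl} so does $\Q_pM$. Hence $t$ is the value of a nonzero vector of $T$. By induction, the same is true of the value of every nonzero vector of $T\perp\la c,c,c,c,c\ra$. But this space is isotropic. The contradiction proves (P1).

The map $X\mapsto q\circ X$ is a submersion at every injective $X:\Z_p^n\to M_p$, because $M_p$ is nondegenerate. So $P(M_p)$ is open as well as compact, and is thus a union of residue classes modulo a power of $p$. Therefore \eqref{incl} implies that $P((L_i)_p)\subseteq P(M_p)$ for large $i$. If $p\nmid2d(M)$, then $\Hy^n\to M_p$ by (P1), and the inclusion holds for every $i$ by Lemma \ref{hyp}(a). So for one large $i$ it holds at all primes. Since $M$ is strictly $n$-regular, $(M,L_i)$ satisfies (P2).
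\end{proof}

\section{The roots of a terminal pair}

In this section and the next, $n\ge5$ and $(M,L)$ is a terminal $n$-pair. Put $m=\rank L$ and $r_p=r(M_p)$. By Lemma \ref{kappa}, $m\ge\kappa(n)+1$. In particular $m\ge13$, with $m\ge15$ if $n\ge6$ and $m\ge16$ if $n\ge7$.

\begin{lem}\label{reg}
Let $K$ have rank $k\le n$, and suppose that $K_p\to M_p$ for all $p$. Then $K\to M$. The representation can be chosen primitive in each of these cases: $K$ is normalized and $k\le6$; $k\le6$ and $n\ge7$; $r(K_p)\ge3$ for all $p$.
\end{lem}

\begin{proof}
Embed $K$ in a member of $\gen(L)$, and apply (P2) to the primitive sublattice on $\Q K$. This gives $K\to M$. The second assertion follows from Lemma \ref{makeprim} and (P2).
\end{proof}

\begin{lem}\label{esc}
Suppose that $M$ has a normalized sublattice which is not primitive and has a basis of vectors with $q\le t$. Then the vectors of $M$ with $q\le t$ span a space of dimension at least $6$.
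\end{lem}

\begin{proof}
Call this space $W$. Extend the given basis to a basis of $W$ by vectors of $M$ with $q\le t$. It spans a normalized proper sublattice $K$ of $M\cap W$. If $\dim W\le5$, then $M$ has a primitive copy of $K$ by Lemma \ref{reg}. That copy must be $M\cap W$, although $d(K)>d(M\cap W)$.
\end{proof}

Over $\Z_2$ we have $A_2\cong\A$, $A_4\cong A_2\perp\Hy$ and $E_6\cong A_4\perp\Hy$.

\begin{lem}\label{weyl}
\begin{enumerate}
\item[(a)] $M$ represents all positive integers, and $r_p\ge3$ for all $p$.
\item[(b)] If $J\in\{A_2,A_4,E_6\}$ and $J\to M$, then $J_2\perp\Hy\to M_2$.
\item[(c)] If $A_1^2\to M$, then $A_3\to M_3$. If $A_3\to M$, then $A_4\to M_3$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case, failure would make $O(M)$ transitive on the maximal singular subspaces of some $V(M_p)$ with $a(M_p)\le4$.

(a) Transitivity is trivial if $a(M_p)=0$. So $\Hy\to M_p$ for all $p$, and $M$ represents all positive integers. If $r_p=2$, the reflection in a root exchanges the two singular lines.

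(b) Let $2c=\rank J$, and write $V(M_2)=\overline J\perp V'$. If the assertion fails, $V'$ is anisotropic. Then a maximal singular subspace $S$ has dimension $c-1+\dim V'\le4$. As $\dim(S\cap\overline J)\le c-1$, the subspace $S$ projects onto $V'$. It also projects injectively to $\overline J$. Given another such subspace $S'$, choose a linear isomorphism $S\to S'$ compatible with the projections to $V'$. It induces an isometry between the projections to $\overline J$, which extends to $\overline J$ by Witt's theorem. Thus $O(\overline J)$ is transitive. The Weyl group of $J$ acts trivially on $V'$ and maps onto $O(\overline J)$, by the classical isomorphisms $S_3\cong O_2^-(2)$, $S_5\cong O_4^-(2)$ and $W(E_6)\cong O_6^-(2)$.

(c) If the first assertion fails, then $V(M_3)\cong\la1,1,1\ra$, with the two roots as the first two basis vectors. Their reflections act transitively on the four singular lines, which are spanned by $(\pm1,\pm1,1)$.

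For the second, realize $A_3$ as
\begin{equation}\label{D3}
\{x\in\Z^3:x_1+x_2+x_3\text{ even}\},\qquad q(x)=\tfrac12(x_1^2+x_2^2+x_3^2).
\end{equation}
If the assertion fails, $V(M_3)$ is either $\overline{A_3}$ or hyperbolic of dimension $4$. The Weyl group is transitive on the four singular lines of $\overline{A_3}$. In the hyperbolic case, every singular plane contains one of these lines. The two singular planes through $(1,1,1)$ are exchanged by the reflection in $(1,-1,0)$.
\end{proof}

Let $R$ be the sublattice generated by the roots of $M$. A root lattice which is primitive in $M$ is primitive in $R$, so its Dynkin diagram is an induced subdiagram of that of $R$. Let $\iota$ denote the largest number of pairwise nonadjacent nodes of a Dynkin diagram. It is $3$ for $D_4,D_5,E_6$, and $4$ for $D_6,D_7,E_7,E_8$. By Lemma \ref{reg},
\begin{equation}\label{iota}
A_1^k\to M\ \text{ and }\ k\le\min\{n,6\}\quad\Longrightarrow\quad\iota(R)\ge k.
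\end{equation}
When a sublattice $J$ is under discussion, $v^\perp$ denotes the component of $v$ orthogonal to $J$. Thus $d(J+\Z v)=2q(v^\perp)d(J)$ for $v\notin\Q J$.

\begin{prop}\label{roots}
We have $E_6\to M_2$, and $M$ contains $D_6A_1$, $E_6A_1^2$ or $D_4A_4$.
\end{prop}

\begin{proof}
\emph{Step 1: $M$ contains $A_2$ and $A_1^2$.} By (F2), the first can fail locally only at $3$, and the second only at $2$. By Lemma \ref{weyl}(b) and (c), if $M$ contains one of them, it contains both. Suppose that it contains neither. Choose $e,f,g\in M$ with values $1,2,3$. Lemma \ref{esc} applies to $\Z\,2e+\Z g$ with $t=4$. So $e$, $f$ and four more vectors with $q\le4$ span a lattice $K$ of rank $6$. Hadamard's inequality gives $d(K)\le2\cdot4\cdot8^4<2^83^5$, contrary to Lemma \ref{fail}.

It follows that there are orthogonal roots $e_1,e_2$ and a root $e_3$ outside their span. Applying Lemma \ref{esc} to $e_1+e_2,\ e_1-e_2,\ e_3$, we find that
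\begin{equation}\label{six}
\text{the vectors of $M$ with $q\le2$ span a space of dimension at least $6$.}
\end{equation}

\emph{Step 2: $M$ contains $A_3$ and $A_2A_1$.} By Step 1 it contains one of them, say $J$. Suppose that $r_p=3$ for some $p\ge7$. Choose $v_1,v_2,v_3$ with $q\le2$ which are independent modulo $\Q J$. Then
\[
p^3\le d(J)\prod_i2q(v_i^\perp)\le64\,d(J),
\]
so $p=7$ and $d(J)=6$. Each $d(J+\Z v_i)\le24$ is a multiple of $7$, so $2q(v_i^\perp)\le7/2$. This gives $7^3\le6(7/2)^3$, which is false. Hence both lattices are represented by $M_p$ for $p\ge7$.

They are isometric over $\Z_5$, and both lie in $A_4$. Lemma \ref{weyl} gives $A_4\to M_2$ and $A_3\to M_3$, so $A_3\to M$. The same lemma now gives $A_4\to M_3$, so $A_2A_1\to M$.

\emph{Step 3: $M$ contains $A_4$.} Only the primes $p\ge5$ remain. It suffices to find $J\subseteq M$ such that $d(J)$ has no prime factor $p\geq 5$, and either $\rank J=6$, or $\rank J=5$ and $d(J)\equiv\pm1\pmod5$. This follows from (F2), together with the fact that in the second case $J_5\cong A_3\perp\Hy$ represents $A_3\perp\la5/8\ra\cong A_4$.

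Suppose that $A_4\not\to M$. The components of $R$ are then among $A_1,A_2,A_3,D_4$. If $\rank R\ge6$ or $R=A_3A_1^2$, there is a suitable $J$ in $R$. The case $R=D_4A_1\supset A_1^5$ is excluded by \eqref{iota}. By Step 2 we are left with $R=A_3\perp C$, where $C$ is $A_1$ or $A_2$.

Put $K=A_1^2\perp C$. Up to the Weyl group, every copy of $K$ in $R$ is spanned by $C$ and the roots $(1,\pm1,0)$ of \eqref{D3}. As $K\perp\la2\ra\to R$, there is a primitive sublattice $K\perp\Z v$ of $M$ with $q(v)=2$. Any such $v$ lies outside $\Q R$, since $d(K\perp\la2\ra)>d(R)$. Its projection to $\Q R$ is $(0,0,j)$ with $j\in\Z$. So, relative to $R$, we have $q(v^\perp)\in\{2,3/2\}$.

If $C=A_2$, take $J=R+\Z v$. If $C=A_1$ and some such $v$ has $q(v^\perp)=3/2$, take the same $J$, which now has rank $5$ and discriminant $24$. Otherwise every such $v$ is orthogonal to $R$. Then $M$ contains $R\perp\la2\ra$, and hence a primitive copy of $K\perp\la2,2\ra$. Its last two basis vectors are both orthogonal to $R$, and we take $J=R\perp\la2,2\ra$.

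Thus $A_4\to M$, and Lemma \ref{weyl}(b) gives $E_6\to M_2$.

\emph{Step 4: $M$ contains $D_4$.} At $2$ we have $D_4\subset E_6$. By \eqref{six}, choose $v,v'$ with $q\le2$ which are independent modulo $\Q A_4$. On $\Z v+\Z v'$ consider the form $f(x)=5q(x^\perp)$, taken relative to $A_4$. It is positive definite and integer-valued. Moreover $f\equiv-2\gamma^2\pmod5$, where $\gamma(x)\in A_4^\#/A_4=\Z/5\Z$ is the class of the projection of $x$. Hence $f(v),f(v')\in\{2,3,5,7,8,10\}$.

Suppose that $p\nmid10$ and $r_p=4$. Then $p$ divides $f$, so $p\in\{3,7\}$ and $f=p(x^2+\beta xy+y^2)$ with $|\beta|\le1$. This form is nondegenerate modulo $5$, a contradiction. So $r_p\ge5$, and $D_4\to M_p$.

If $\gamma(v)$ or $\gamma(v')$ is nonzero, then adjoining that vector to $A_4$ shows that $r_5\ge5$. Otherwise $v^\perp$ and $v'^\perp$ lie in $M$, and they span a lattice which represents $2$ over $\Z_5$. Then $M_5$ represents $A_3\perp\la2\ra\cong D_4$.

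\emph{Step 5.} Let $C$ be a component of $R$ containing $D_4$. By \eqref{iota}, $\iota(R)\ge4$. So either $C\supseteq D_6$ or $R\ne C$. In both cases $R\supseteq D_4A_1\supset A_1^5$, and therefore $\iota(R)\ge5$.

If $C\supseteq D_6$, it follows that $R\supseteq D_6A_1$. If $C=E_6$, then $R\supseteq E_6A_1^2$. If $C=D_4$, then $R\supseteq D_4A_4$ by Step 3. Finally, if $C=D_5$, then $R\supseteq D_5A_1^2$, so $r_p\ge7$ for all odd $p$. Since $A_5\subset E_6\to M_2$, we get $A_5\to M$. Hence $R\supseteq D_5A_5\supset D_4A_4$.
\end{proof}

\section{Primitive universality of terminal pairs}

\begin{prop}\label{univ}
If $n\ge5$ and $(M,L)$ is a terminal $n$-pair, then $M$ is primitively $n$-universal.
\end{prop}

By (P2), it suffices to show that every $L_p$ is primitively $n$-universal. For $n=5,6$ we have $m\ge2n+3$, and the odd primes are handled by the following observation.
\begin{enumerate}
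\item[$(**)$] Let $p$ be odd and $m\ge2n+3$. If $M$ has a sublattice $J$ of rank $n+3$ with $\ord_pd(J)\le1$, then $L_p$ is primitively $n$-universal.
\end{enumerate}
Indeed, order an orthogonal basis of $L_p$ by increasing $\ord_pq$. Its first $n+3$ vectors span a lattice $U$ with $\ord_pd(U)\le1$, so (F1) and Lemma \ref{split} apply.

\begin{proof}[Proof for $n=5$]
Suppose first that $M$ contains $J=D_6A_1$. As $\la1,2,2,2,2\ra\to A_1^5$, there is a primitive sublattice $K=\la1\ra\perp K'$ of $M$ with $K'\cong\la2,2,2,2\ra$. It cannot lie in $\tilde J=M\cap\Q J$. For if it did, we could complete a basis of $K$ to one of $\tilde J$ by two vectors, and choose a primitive $x\in K'$ orthogonal to both. Then $b(x,\tilde J)\subseteq4\Z$, which is impossible since $2\tilde J^\#\subseteq 2J^\#\subseteq J$. So there is a $v\in M\setminus\Q J$ with $q(v)\le2$. As $q(J^\#)\subseteq\frac14\Z$,
\begin{equation}\label{j}
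q(v^\perp)=j/4\quad\text{and}\quad d(J+\Z v)=4j,\qquad\text{with }1\le j\le8.
\end{equation}
The other two lattices in Proposition \ref{roots} have rank $8$ and discriminants $12$ and $20$. So $(**)$ applies at every odd prime in all three cases.

Now let $p=2$. By Lemma \ref{split}, we are done if $L_2$ has a maximal orthogonal summand of rank $8$. So assume that $L_2$ has no unimodular sublattice of rank $8$. Then $E_6\not\to M$ by Lemma \ref{weyl}(b). If $D_4A_4\subseteq M$, its localization $\Hy^3\perp\A(2)$ is maximal, and it splits $L_2$ because $b$ is even on the complement of $\Hy^3$. Thus we may assume that $M\supseteq J=D_6A_1$.

Write $L_2=U\perp N$ with $U=\Hy^2\perp\A\cong E_6$. The bilinear form $B=b/2$ is integral on $N$. Call a binary orthogonal summand $N_0$ of $N$ \emph{good} if it has values $t,t'$ of order at most $1$ in different square classes. By (F1), every lattice of rank $5$ is then represented by $U\perp\la t\ra$ or by $U\perp\la t'\ra$. So Lemma \ref{split}, applied to $U\perp N_0$, finishes the proof whenever there is a good summand.

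We have $J_2\cong\Hy^2\perp G$ with $G=\la-1,-1,1\ra$, so $G\to\A\perp N$. A sublattice of $\A\perp N$ on which $b$ is even cannot project onto $\overline\A$. It therefore lies in $\A'\perp N$ for a sublattice $\A'\cong\la1,3\ra$ of index $2$ in $\A$. As $B$ has rank $3$ on $G$ modulo $2$, it is nonzero on $N$ modulo $2$.

If $B$ has rank at least $2$ on $N$ modulo $2$, then $N$ has a summand $\Hy(2)$, $\A(2)$ or $\la\epsilon,\eta\ra$, where $\epsilon,\eta$ denote units. Each of these is good. So assume that $N=\la\epsilon\ra\perp N_1$ with $B(N_1,N_1)\subseteq2\Z_2$.

Suppose that $q(N_1)\subseteq8\Z_2$. The lattice $(J+\Z v)_2$ has a basis whose last vector lies in $N_1$. The last row of its Gram matrix is divisible by $8$, the last diagonal entry by $16$, and the leading minor of order $7$ by $2$. So $32\mid d(J+\Z v)$. By \eqref{j}, $j=8$ and $v\perp J$. As above, it follows that $G\perp\la2\ra\to\la1,3,\epsilon\ra\perp N_1$. This is impossible, since the determinant of $B$ on any quaternary sublattice of the right side is divisible by $4$.

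Hence $N_1$ has a summand $\la2\eta\ra$, $\la4\eta\ra$, $\Hy(4)$ or $\A(4)$. In the first two cases, $\la\epsilon,2\eta\ra$ or $\la\epsilon,4\eta\ra$ is good. In the last two, $N_1$ represents every element of positive even order, and we argue directly. Let $F$ have rank $5$. It is represented by $U\perp\la\epsilon\ra$ or by $U\perp\la\epsilon+4\ra$, and hence by $L_2$. If $F$ has a unit value, Lemma \ref{makeprim} gives a primitive representation. If not, apply Lemma \ref{hyp}(b) to $L_2\cong\Hy^3\perp\la5\epsilon\ra\perp N_1$. The space $W$ there has dimension at least $3$, so it represents at least three square classes of units. All values of $F$ in these classes are values of $N_1$.
\end{proof}

\begin{proof}[Proof for $n=6$]
We begin with some facts that hold for all $n\ge6$. We have $E_6\to M_2$. Each lattice in Proposition \ref{roots} represents $E_6$ at every odd prime, by (F2) and the isometry $D_6A_1\cong E_7$ over $\Z_3$. So $E_6\to M$. Each of those lattices also contains $A_1^6$, so $\iota(R)\ge6$.

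Write $R=E\perp R'$, where $E$ is any component of type $E_6$, $E_7$ or $E_8$. Since $A_2^3\subset E_6$, Lemma \ref{reg} gives a primitive copy of $A_2^3$ in $M$. Its diagram is not an induced subdiagram of that of $E$. Therefore
\begin{equation}\label{rest}
A_2\subseteq R'\qquad\text{and}\qquad\iota(R')\ge6-\iota(E)\ge2.
\end{equation}
Thus $M$ contains $E_6A_1^3$ or $E_7A_1^2$, and $r_p\ge8$ for odd $p$. Also $M_2$ represents both $E_6A_2\cong\Hy^4$ and, by Lemma \ref{weyl}(b), $\Hy^3\perp\A$. So $r_2\ge9$.

Now let $n=6$. The odd primes are covered by $(**)$. Write $L_2=\Hy^4\perp N$, where $N$ has a unit value. If $N$ has a summand $\la\eta\ra$ with $\eta$ a unit, apply Lemma \ref{split} to $\Hy^4\perp\la\eta\ra$. Otherwise $N$ contains $\Hy$ or $\A$, so it represents every element of even order in $\Z_2$. Then Lemma \ref{hyp}(b) applies, as $\dim W\ge3$.
\end{proof}

\begin{proof}[Proof for $n=7$]
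For every $n\ge7$, the preceding facts show that $M$ represents $E_7$ and $D_7$. So $R\supseteq E_8$ or $R\supseteq E_7D_7$. In the second case $r_p\ge12$, and hence $a(M_p)\ge5$, for all $p$.

Let $n=7$. By Lemma \ref{hyp}(a), only primes with $a(M_p)\le4$ need attention. So we may assume that $M=E_8\perp M'$. By \eqref{rest}, $M'$ contains a lattice $J\in\{A_3,A_2A_1\}$. This leaves $p=2$, and $p=3$ when $J=A_2A_1$. We apply Lemma \ref{hyp}(b) to $L_p=\Hy^4\perp N$, where $N\supseteq M'_p$ and $\dim W\ge2$.

If $p=2$, then $W$ represents at least four square classes. The maximal ternary lattice $J_2$ represents all elements of $\Z_2$ outside at most one square class, so the lemma applies.

Let $p=3$ and $J=A_2A_1$. Since $A_1^6(2)\to A_1^6$, Lemma \ref{reg} gives a primitive copy of $A_1^6(2)$ in $M$. It does not lie in the primitive sublattice $E_8\perp J$, whose reduction modulo $2$ has no singular subspace of dimension $6$. So there is a $v\in M'\setminus\Q J$ with $q(v)\le2$. Now $d(J+\Z v)\le24$, while every quaternary $\Z$-lattice has discriminant at least $4$. Hence $J+\Z v$ is maximal at $3$, and $N$ represents every element of $\Z_3$. As $W$ represents at least two square classes, the lemma applies again.
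\end{proof}

\begin{proof}[Proof for $n\ge8$]
The beginning of the previous proof shows that $\Hy^4\to M_p$ for all $p$. So $M=E_8\perp M'$. By Lemma \ref{reg}, $M$ has a primitive copy of $D_8$. Being an irreducible root lattice, it lies in $E_8$ or in $M'$, and by primitivity it lies in $M'$. Since $r((D_k)_p)\ge k-2$ for all $k$ and $p$, we obtain $r_p\ge14$. Hence $a=\min_pa(M_p)\ge6$.

Suppose that $2a\le n+2$, and put $k=2a-3$. Then $9\le k\le n$, and $D_k\to\Hy^a$ at every prime by (F1). So $D_k\to M$, and necessarily $D_k\to M'$. This gives $r_p\ge8+k-2=2a+3$, so $a(M_p)>a$ for all $p$, a contradiction. Therefore $2a\ge n+3$, and Lemma \ref{hyp}(a) applies at every prime.
\end{proof}

\section{Proof of Main Theorem}

Let $d\ge2n$ be a multiple of $8$. The unimodular $\Z$-lattices of rank $d$ (the even unimodular lattices, in the usual terminology) form one genus, with localizations $\Hy^{d/2}$. Let $h_d$ be its class number. By Lemma \ref{hyp}(a), the orthogonal sum of representatives of all its classes is primitively $n$-universal. So $u^*(n)$ is finite, and
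\begin{equation}\label{upper}
u^*(n)\le d\,h_d.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $m>u^*(n)$, and let $U$ be primitively $n$-universal of rank $u^*(n)$. The lattices $U\perp\la t,\dots,t\ra$ of rank $m$, for $t\ge1$, are primitively $n$-universal and hence strictly $n$-regular. They are normalized and have distinct discriminants, so no two are similar.

Conversely, suppose that there are infinitely many similarity classes in rank $m$. Proposition \ref{limit} gives an $n$-pair $(M,L)$, and by Lemma \ref{kappa}
\begin{equation}\label{lower}
m>\rank M\ge\kappa(n).
\end{equation}
If $n\ge5$, Corollary \ref{terminal} and Proposition \ref{univ} yield a primitively $n$-universal lattice of the same rank as $M$. Thus $m>u^*(n)$.

If $n\in\{2,3,4\}$, the lattice $E_{n+4}$ has class number one and is split by $\Hy^n$ at every prime. It is primitively $n$-universal by Lemma \ref{hyp}(a). So $u^*(n)\le n+4=\kappa(n)<m$.
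\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Taking $m=u^*(n)+1$ in \eqref{lower} gives $u^*(n)\ge\kappa(n)$, and we have just seen that equality holds for $n\le4$.

The growth estimate is a routine use of the mass formula \cite[Chapter 16]{CS}. Together with Minkowski's bound $|O(K)|\le3^{d^2}$ for lattices of rank $d$, that formula gives $\log h_d=\frac14d^2\log d+O(d^2)$. The upper bound follows from \eqref{upper} with $d=8\lceil n/4\rceil$.

For the lower bound, put $d=8\lfloor n/8\rfloor$ and $u=u^*(n)$. For $j\le d$, let $i_j$ be the number of indecomposable unimodular lattices of rank $j$. Each of them is an orthogonal summand of every primitively $n$-universal lattice. By the uniqueness of the decomposition into indecomposables, $i_j\le\min\{u,h_j\}$. Hence $\log i_j\le j\theta$, where $\theta^2=(\frac14\log d+C)\log u$ and $C$ is an absolute constant. Summing over the compositions of $d$ gives $h_d\le2^de^{d\theta}$. Therefore $\log u\ge(\frac14+o(1))d^2\log d$.
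\end{proof}

\end{document}
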